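\documentclass[12pt]{amsart}
\usepackage{times,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\HH{\mathcal H}
\newcommand\mm{\mathfrak m}
\newcommand\pp{\mathfrak p}
\newcommand\qq{\mathfrak q}
\newcommand\ZA{\mathcal Z_{\mathrm{Andean}}}
\newcommand\Itor{I_{\mathrm{toral}}}
\DeclareMathOperator{\qdeg}{qdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Binomial $D$-modules via polynomial solutions}
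\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dickenstein, Matusevich, and Miller proved that a binomial $D$-module
is holonomic exactly when its parameter avoids a certain affine
subspace arrangement, and that otherwise it has uncountably many
independent solutions. We give a short proof from textbook facts. The
Hilbert function counts polynomial solutions at integer parameters,
and semicontinuity of rank carries this count to the Zariski closure
of those parameters. Binomials play no role, so the theorem holds for
every $A$-graded ideal. In the same generality we prove the
accompanying results on (i)~regularity, (ii)~direct sum
decompositions, and (iii)~the minimal holonomic rank and the
parameters attaining it.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Hypergeometric systems and graded ideals}

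Many hypergeometric functions solve a system of two kinds of
equations: some have constant coefficients, and the others prescribe
homogeneity under a torus. The constant coefficient equations form a
toric ideal in the $A$-hypergeometric systems of \cite{GKZ}, a lattice
basis ideal in Horn systems, and an arbitrary binomial ideal in the
binomial $D$-modules of \cite{DMM}. Systems of the first type are
always holonomic \cite{GKZ,Ado}, but the others need not be. The main
theorem of \cite{DMM} says when they are, and our purpose is to prove
it more simply.

\begin{convention}
The columns $a_1,\dots,a_n$ of the matrix $A=(a_{ij})\in\ZZ^{d\times
n}$ generate $\ZZ^d$ and lie in an open linear half-space. For
$J\subseteq\{1,\dots,n\}$, the columns indexed by $J$ form the
matrix~$A_J$. The Weyl algebra $D=\CC\langle x,\partial\rangle$ and
its subring $S=\CC[\partial_1,\dots,\partial_n]$ are graded by $\deg
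x_j=a_j=-\deg\partial_j$. The word \emph{graded} refers to this
$A$-grading, and \emph{standard graded} refers to total degree in~$S$.
We put $\mm=\langle\partial_1,\dots,\partial_n\rangle$.
\end{convention}

Let $E_i=\sum_j a_{ij}x_j\partial_j$. For a graded ideal $I\subseteq
S$ and $\beta\in\CC^d$, set
\[
 M(I,\beta)=D\big/\big(DI+D(E_1-\beta_1)+\dots+D(E_d-\beta_d)\big).
\]
This is a \emph{binomial $D$-module} if $I$ is a binomial ideal. It is
the zeroth of the Euler--Koszul homology modules $\HH_i(E-\beta;S/I)$,
which are recalled in Section~\ref{s:EK}.

\subsection{Toral and Andean components}

The \emph{quasidegree set} $\qdeg(V)$ of a graded $S$-module $V$ is
the Zariski closure in $\CC^d$ of $\{\alpha:V_\alpha\ne0\}$. For a
graded prime $\pp$, write $J(\pp)=\{j:\partial_j\notin\pp\}$.

\begin{definition}
A graded prime $\pp$ is \emph{toral} if any two monomials of the same
degree are linearly dependent modulo~$\pp$. Otherwise it is
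\emph{Andean}. A graded primary ideal is called toral or Andean
according to its radical.
\end{definition}

For a binomial prime with lattice $L\subseteq\ZZ^J$, two monomials
with exponents $u,v\in\NN^J$ are dependent exactly when $u-v\in L$.
So toral means $L=\ker_\ZZ A_J$, as in \cite{DMM}.

\begin{definition}
Fix any irredundant decomposition of $I$ into graded primary ideals,
called its \emph{components}. The \emph{Andean arrangement} $\ZA(I)$
is the union of the sets $\qdeg(S/C)$ over the Andean components~$C$.
Borrowing a word from \cite{Hsi}, we call a component $C$
\emph{active} at $\beta$ if $-\beta\in\qdeg(S/C)$.
\end{definition}

\subsection{Holonomicity, direct sums, and rank}

For binomial ideals the following is \cite[Theorem~6.3]{DMM}, with the
correction made in \cite{FC}. Local solutions are holomorphic germs at
a general point of~$\CC^n$.

\begin{theorem}\label{t:main}
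For any graded ideal $I\subseteq S$ and $\beta\in\CC^d$, these
conditions are equivalent.
\begin{enumerate}\setcounter{enumi}{-1}
\item The local solutions of $M(I,\beta)$ form a space of at most
countable dimension.
\item They form a space of finite dimension.
\item $M(I,\beta)$ is holonomic.
\item Every $\HH_i(E-\beta;S/I)$ is holonomic.
\item $-\beta\notin\ZA(I)$.
\end{enumerate}
When they hold, the following three conditions are equivalent to one
another.
\begin{enumerate}
\item[(a)] Every $\HH_i(E-\beta;S/I)$ is regular holonomic.
\item[(b)] $M(I,\beta)$ is regular holonomic.
\item[(c)] The radical of every active component is standard graded.
\end{enumerate}
In particular, if $I$ is standard graded, then {\rm(0)--(4)} are
equivalent to {\rm(a)} and to~{\rm(b)}.
\end{theorem}

\begin{remark}
The last sentence of \cite[Theorem~6.3]{DMM} asserts that (b) forces
$I$ itself to be standard graded. Fern\'andez-Fern\'andez and
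Castro-Jim\'enez showed that this is false, and that (c) is the right
conclusion \cite[Theorem~3.7]{FC}. A small counterexample is the
$\mm$-primary ideal
$\langle\partial_1^2-\partial_2,\partial_1^3\rangle$ for $A=[1\ 2]$.
The sentence is true for Horn systems. There the toric ideal $I_A$ is
a component, active at every $\beta$, so (c) puts $[1\cdots1]$ in the
row span of~$A$.
\end{remark}

The same tools give the two other general theorems of that paper,
\cite[Theorems~6.8 and~6.10]{DMM}. We do not treat its explicit
solution bases for Horn systems. Let $\Itor$ be the intersection of
the toral components of $I$, and let $P_I$ be the cokernel of
$S/I\to\bigoplus_C S/C$, where $C$ runs over all components. If $\rank
A_J=d$, let $\vol(A_J)$ be the volume of the convex hull of $0$ and
$A_J$, scaled to give a unimodular simplex of $\ZZ A_J$ volume~$1$.

\begin{theorem}\label{t:rank}
Let $I\subseteq S$ be any graded ideal.
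\begin{enumerate}
\item If $-\beta\notin\ZA(I)\cup\qdeg(P_I)$, then for all $i$,
\[
 \HH_i(E-\beta;S/I)\cong
 \bigoplus_{C\ \mathrm{toral}}\HH_i(E-\beta;S/C).
\]
\item Suppose $\ZA(I)\ne\CC^d$. The minimum of $\rank M(I,\beta)$ over
all $\beta$ is $\sum_\qq\mu_\qq\vol(A_{J(\qq)})$, where $\qq$ runs
over the toral associated primes of $I$ of dimension $d$, and
$\mu_\qq$ is the length of $(S/I)_\qq$. It is attained exactly when
\[
 -\beta\notin\ZA(I)\cup\bigcup_{i<d}\qdeg\big(H^i_\mm(S/\Itor)\big).
\]
\end{enumerate}
\end{theorem}

\subsection{Polynomial solutions}

The difficult part of Theorem~\ref{t:main} is to produce solutions at
every point of the Andean arrangement. At an integer parameter some
solutions are free: the polynomial solutions of $M(I,-\alpha)$ form
the dual space of $(S/I)_\alpha$. An Andean component has large graded
pieces, and its quasidegrees are the Zariski closure of its degrees.
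So we would like to conclude by semicontinuity of rank.

Semicontinuity requires a finiteness property that Andean components
lack. We restore it by cutting the component down to infinitesimal
neighborhoods of a single torus orbit. All of these neighborhoods give
systems that are nonsingular on one common open set, where their
solutions accumulate.

\begin{example}
The following ideal is taken from the introduction of \cite{DMM}:
\[
 A=\begin{bmatrix}1&1&0&0\\0&1&1&1\end{bmatrix},\qquad
 I=\langle\partial_1\partial_3-\partial_2,\
          \partial_1\partial_4-\partial_2\rangle .
\]
Its Andean component is $C=\langle\partial_1,\partial_2\rangle$, so
$\ZA(I)=\{0\}\times\CC$. The ideals
$Q_k=C+\langle(\partial_3-\partial_4)^k\rangle$ define infinitesimal
neighborhoods of an orbit closure. For $\beta=(0,e)$ with $e\ge k-1$
an integer, $M(Q_k,\beta)$ has the $k$ polynomial solutions
\[
 (x_3-x_4)^i(x_3+x_4)^{e-i},\qquad 0\le i<k.
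\]
Semicontinuity predicts $k$ solutions for every $e\in\CC$. Here they
are given by the same formula, away from the hyperplane $x_3+x_4=0$,
which does not depend on~$k$.
\end{example}

\subsection{Earlier work}

The proof in \cite{DMM} starts from the combinatorial description of
binomial primary decomposition in the companion paper \cite{DMMb}.
That description provides finer gradings and special filtrations on
Andean components. A series of reductions along these filtrations
leads to $A$-hypergeometric systems for a larger matrix. These are
then handled by extending the results of \cite{MMW} from toric to
toral modules. The later treatments known to us, \cite{FC} and
\cite{BMW}, quote the theorem or reuse its reductions.

Propositions~\ref{p:poly} and~\ref{p:andean} replace this whole route,
and to our knowledge their argument is new. The equivalence of
(0)--(4) is complete at the end of Section~\ref{s:andean}. It uses no
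structure theory of binomial ideals and no theorem about
$A$-hypergeometric systems.

Several ideas are inherited, although we prove what we need of them.
The Euler--Koszul functor and the semicontinuity of rank are due to
Matusevich, Miller, and Walther \cite{MMW}. The dimension count in
Proposition~\ref{p:finite} adapts the elementary proof of holonomicity
for toric ideals by Berkesch, Griffeth, and Miller \cite{BGM}.
Discarding the inactive components is a step from \cite{FC}. The
duality between graded pieces and polynomial solutions is Macaulay's
theory of inverse systems; hypergeometric polynomials are studied in
\cite[Section~3.4]{SST}. Further credits appear where they apply.

\subsection{Background on $D$-modules}

Put $K=\CC(x_1,\dots,x_n)$. The \emph{rank} of a $D$-module $M$ is
$\dim_K K\otimes_{\CC[x]}M$. A finitely generated $M$ is
\emph{holonomic} if its characteristic variety has dimension at
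most~$n$. Its \emph{singular locus} is obtained from that variety by
deleting the zero section, projecting to $\CC^n$, and taking the
closure. We quote three facts.
\begin{enumerate}
\item[(F1)] On a ball disjoint from the singular locus, the
holomorphic solutions of a cyclic holonomic module form a space of
dimension equal to the rank \cite[Theorem~1.4.19]{SST}.
\item[(F2)] Holonomicity and regular holonomicity pass to subquotients
and extensions. Regular holonomicity is preserved by tensoring with a
regular connection, and by the cohomology of inverse and direct images
under morphisms of smooth varieties \cite[Chapters~3 and~6]{HTT}.
\item[(F3)] If the toric ideal
$I_A=\langle\partial^u-\partial^v:Au=Av\rangle$ is not standard
graded, then $M(I_A,\beta)$ is irregular for every $\beta$
\cite[Corollary~3.16]{SW08}.
\end{enumerate}
Fact (F3), on which \cite{DMM} and \cite{FC} also rely, is used only
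for (b)$\Rightarrow$(c).

\section{Euler--Koszul homology}\label{s:EK}

This section recalls the construction from \cite{MMW} and proves one
vanishing statement. For a graded $S$-module $V$, define commuting
$D$-linear endomorphisms $b_1,\dots,b_d$ of $D\otimes_SV$ by
\[
 b_i(P\otimes v)=P(E_i-\alpha_i)\otimes v
 \qquad\text{for }v\in V_\alpha .
\]
Equivalently, $b_iz=(E_i-\gamma_i)z$ for $z\in(D\otimes_SV)_\gamma$.
The Koszul homology of $b_1-\beta_1,\dots,b_d-\beta_d$ on
$D\otimes_SV$ is $\HH_i(E-\beta;V)$, which we shorten to
$\HH_i(\beta;V)$. Thus $\HH_0(\beta;S/I)=M(I,\beta)$.

Since $D$ is free over $S$, short exact sequences of graded modules
give long exact sequences in homology. Adding $\alpha$ to all degrees
of $V$ has the same effect as replacing $\beta$ by $\beta+\alpha$.
Koszul homology is killed by $b-\beta$, so
\begin{equation}\label{e:eigen}
 (E_k-\beta_k-\gamma_k)\,\HH_i(\beta;V)_\gamma=0
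 \qquad\text{for }k=1,\dots,d.
\end{equation}

A finitely generated graded module has a \emph{prime filtration},
that is, a finite graded filtration whose factors are degree shifts of
modules $S/\pp$ with $\pp$ a graded prime. Such a factor, generated in
degree $\alpha$, has quasidegree set $\alpha+\CC A_{J(\pp)}$. The next
argument is the one behind \cite[Lemma~5.4]{DMM}.

\begin{lemma}\label{l:vanish}
If $V$ is finitely generated and $-\beta\notin\qdeg(V)$, then
$\HH_i(\beta;V)=0$ for all~$i$.
\end{lemma}
\begin{proof}
By a prime filtration and a shift we may assume $V=S/\pp$, so that
$\beta\notin\CC A_{J(\pp)}$. Choose $h\in\CC^d$ with $h\cdot\beta=1$
and $h\cdot a_j=0$ for $j\in J(\pp)$. The variables $\partial_j$ with
$j\notin J(\pp)$ kill $V$, and $h$ vanishes on the degrees of~$V$.
Hence $\sum h_ib_i=0$. So $\sum h_i(b_i-\beta_i)=-1$, and this
operator kills the homology.
\end{proof}

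To follow the rank as $\beta$ varies, let $R=K[b_1,\dots,b_d]$ and
\[
 \Phi(V)=K\otimes_{\CC[x]}D\otimes_SV=K\otimes_\CC V.
\]
This is an exact functor to $R$-modules, with
\begin{equation}\label{e:b}
 b_i(1\otimes v)=\sum_ja_{ij}x_j\otimes\partial_jv-\alpha_i\otimes v
 \qquad\text{for }v\in V_\alpha .
\end{equation}
By construction, the rank is a fiber dimension:
\begin{equation}\label{e:fiber}
 \rank\HH_0(\beta;V)=\dim_K\Phi(V)/\langle b-\beta\rangle\Phi(V).
\end{equation}

\section{Toral modules}\label{s:toral}

Toral primes are the ideals of torus orbit closures. We show that all
thickenings of one orbit closure satisfy the same finiteness
conditions, and we bound their ranks from below.

Let $\pp$ be a graded prime and $J=J(\pp)$. By the Nullstellensatz,
$\pp$ vanishes at some point $c\in\CC^n$ with support~$J$. Let $\qq_c$
be the kernel of
\[
 S\to\CC[t_1^{\pm1},\dots,t_d^{\pm1}],\qquad
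 \partial_j\mapsto c_jt^{a_j}.
\]
Then $\qq_c$ is a toral prime containing $\pp$, and $J(\qq_c)=J$. If
$\pp$ is toral, then $\pp=\qq_c$, because both quotient rings have
Hilbert function $1$ on $-\NN A_J$ and $0$ elsewhere. In that case
$S/\pp\cong\CC[\NN A_J]$ has dimension $\rank A_J$.

A finitely generated graded module is \emph{toral} if a product of
toral primes kills it. A graded prime containing a toral prime is
toral, so only toral primes occur in a prime filtration of a toral
module.

\begin{prop}\label{p:finite}
For each toral prime $\qq$ there is a proper Zariski closed set
$\Sigma_\qq\subset\CC^n$ with the following property. If a graded
ideal $Q$ contains a power of $\qq$, then for every $\beta$ the module
$M(Q,\beta)$ is holonomic with singular locus inside $\Sigma_\qq$.
Moreover, $\Phi(S/Q)$ is finitely generated over~$R$.
\end{prop}
\begin{proof}
Write $\ini(Q)\subseteq\CC[\xi_1,\dots,\xi_n]$ for the ideal of
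principal symbols of $Q$, and $\ell_i=\sum_ja_{ij}x_j\xi_j$ for the
symbol of $E_i-\beta_i$. Let $X$ be the zero set of $\ini(\qq)$. Since
$\ini(Q)$ contains a power of $\ini(\qq)$, the common zeros of
$\ini(Q)$ and the $\ell_i$ lie in
\[
 \Lambda=\Big\{(x,\xi):\xi\in X,\ \sum_jx_j\xi_ja_j=0\Big\}.
\]
In particular, $\Lambda$ contains the characteristic variety of
$M(Q,\beta)$.

Let $X_J$ be the set of points of $X$ with a given support $J$, and
suppose it is nonempty. If $u\ne v$ in $\NN^J$ and $Au=Av$, then $\qq$
contains a nonzero combination of $\partial^u$ and $\partial^v$. Its
symbol vanishes on $X$, so $\xi^{u-v}$ is constant on~$X_J$. Thus
every character in $\ker_\ZZ A_J$ is constant on
$X_J\subseteq(\CC^*)^J$, which gives $\dim X_J\le\rank A_J$. The fiber
of $\Lambda$ over a point of $X_J$ is a linear space of dimension
$n-\rank A_J$. Hence $\dim\Lambda\le n$, proving holonomicity. As
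$\Lambda$ is stable under scaling $\xi$, the projection of
$\Lambda\smallsetminus\{\xi=0\}$ to $x$-space has dimension less
than~$n$. Let $\Sigma_\qq$ be its closure.

Choose a nonzero polynomial $g(x)$ vanishing on $\Sigma_\qq$. Each
$g\xi_j$ vanishes on $\Lambda$, so each $\xi_j$ is nilpotent in
$K[\xi]/\langle\ini(Q),\ell_1,\dots,\ell_d\rangle$. By the graded
Nakayama lemma, $K[\xi]/\langle\ini(Q)\rangle$ is a finitely generated
module over $K[\ell_1,\dots,\ell_d]$. It is the associated graded
module of $\Phi(S/Q)$ for the filtration by order in $\partial$, and
$b_i$ induces $\ell_i$ on it by~\eqref{e:b}. Lifting generators proves
the last claim.
\end{proof}

\begin{prop}\label{p:poly}
Let $Q$ be a graded ideal containing a power of a toral prime. Suppose
$\dim_\CC(S/Q)_\alpha\ge N$ for all $\alpha$ in a set
$\Gamma\subseteq\ZZ^d$. Then $\rank M(Q,\beta)\ge N$ whenever $-\beta$
lies in the Zariski closure of\/~$\Gamma$.
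\end{prop}
\begin{proof}
The pairing $(P,\varphi)\mapsto(P\varphi)(0)$ between the
finite-dimensional spaces $S_\alpha$ and $\CC[x]_{-\alpha}$ is
perfect. Let $\varphi\in\CC[x]_{-\alpha}$ be orthogonal to~$Q_\alpha$.
Since $Q$ is a graded ideal, $(\partial^uP\varphi)(0)=0$ for all $P\in
Q$ and all $u$, so $Q\varphi=0$. Also $E_i\varphi=-\alpha_i\varphi$.
Therefore $M(Q,-\alpha)$ has $\dim(S/Q)_\alpha$ independent polynomial
solutions. By (F1), its rank is at least $N$ for $\alpha\in\Gamma$.

It remains to see that $\{\beta\in\CC^d:\rank M(Q,\beta)\ge N\}$ is
Zariski closed. The $R$-module $\Phi(S/Q)$ has a finite presentation
matrix by Proposition~\ref{p:finite}. By~\eqref{e:fiber}, our set is
defined by the vanishing at $\beta$ of all its minors of a certain
size. After clearing denominators and taking coefficients of the
monomials in $x$, these become polynomial equations in $\beta$
over~$\CC$.
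\end{proof}

Higher homology is reduced to the modules $M(\qq,\gamma)$ by a variant
of the argument for \cite[Proposition~5.1]{MMW}.

\begin{lemma}\label{l:higher}
Let $V$ be finitely generated, graded, and killed by a product
$Q=\qq_1\cdots\qq_r$ of toral primes. Then $\HH_i(\beta;V)$ has a
finite filtration whose factors are quotients of modules
$M(\qq_k,\gamma)$ with $\gamma\in\CC^d$. In particular, it is
holonomic.
\end{lemma}
\begin{proof}
The Leibniz rule gives $Q^{m+1}x^u\subseteq DQ$ for $|u|\le m$. So
every element of $D\otimes_SV$, and hence of $H=\HH_i(\beta;V)$, is
killed by a power of~$Q$. If $H\ne0$, choose a nonzero homogeneous
$z\in H$ killed by as short a product of the $\qq_k$ as possible. That
product has just one factor $\qq_k$, since otherwise some nonzero
homogeneous multiple of $z$ would be killed by a shorter one.
By~\eqref{e:eigen}, $Dz$ is a quotient of $M(\qq_k,\beta+\deg z)$.
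Repeat with $H/Dz$. The process stops because $H$ is a noetherian
$D$-module.
\end{proof}

\section{Andean components and holonomicity}\label{s:andean}

We now apply Proposition~\ref{p:poly} to thickenings of one orbit
inside an Andean component.

\begin{prop}\label{p:andean}
Let $C$ be an Andean primary ideal with $-\beta\in\qdeg(S/C)$. Then
$M(C,\beta)$ has infinite rank. There is a proper Zariski closed
subset of\/ $\CC^n$ such that, on every ball disjoint from it, the
holomorphic solutions of $M(C,\beta)$ form a space of uncountable
dimension.
\end{prop}
\begin{proof}
Let $\pp$ be the radical of $C$, and put $J=J(\pp)$ and
$\partial_J=\prod_{j\in J}\partial_j$. The variables outside $J$ are
nilpotent modulo~$C$. So the degrees of $S/C$ lie in finitely many
affine spaces $\deg(m)+\CC A_J$, with $m$ a monomial not in~$C$. Fix
such an $m$ with $-\beta\in\deg(m)+\CC A_J$.

Choose a toral prime $\qq\supseteq\pp$ with $J(\qq)=J$, as in
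Section~\ref{s:toral}. Consider the decreasing sequence of graded
ideals
\[
 Q_k=(C+\qq^k):\partial_J^\infty .
\]
Since $\partial_J$ is a unit in $S_\qq$, the Krull intersection
theorem gives $\bigcap_kQ_k\subseteq S\cap CS_\qq=C$.

As $\pp$ is Andean, there are monomials $f,g$ of equal degree that are
linearly independent modulo~$\pp$. They involve only variables in~$J$.
Given $N\ge2$, let $W$ be the span of the $N$ monomials
\[
 mf^ig^{N-1-i},\qquad 0\le i<N.
\]
Their common degree $\alpha$ lies in $\deg(m)+\CC A_J$. Binary forms
over $\CC$ split into linear factors, so each nonzero element of $W$
is $m$ times a product of nonzero linear combinations of $f$ and~$g$.
None of these factors lies in $\pp$, and $C$ is primary. Hence $W\cap
C=0$. Since $W$ has finite dimension, $W\cap Q_k=0$ for some~$k$.

The variables in $J$ are nonzerodivisors modulo~$Q_k$. Multiplying $W$
by monomials in these variables shows that the Hilbert function of
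$S/Q_k$ is at least $N$ on $\alpha-\NN A_J$. The Zariski closure of
this set is $\alpha+\CC A_J$, which contains~$-\beta$. By
Proposition~\ref{p:poly}, the quotient $M(Q_k,\beta)$ of $M(C,\beta)$
has rank at least~$N$. As $N$ is arbitrary, $M(C,\beta)$ has infinite
rank.

Let $B$ be a ball disjoint from $\Sigma_\qq$. This condition does not
depend on $k$, so by (F1) the solutions of $M(C,\beta)$ on $B$ form an
infinite-dimensional space. That space is closed in the Fr\'echet
space of holomorphic functions on~$B$. By Baire's theorem it is not a
countable union of finite-dimensional subspaces.
\end{proof}

\begin{proof}[Proof of the equivalence of\/ {\rm(0)--(4)} in
Theorem~\ref{t:main}]
The implications (3)$\Rightarrow$(2) and (1)$\Rightarrow$(0) are
trivial, and (2)$\Rightarrow$(1) is (F1). If (4) fails, some Andean
component $C$ is active. Solutions of $M(C,\beta)$ are solutions of
$M(I,\beta)$, so (0) fails by Proposition~\ref{p:andean}.

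For (4)$\Rightarrow$(3), let $I_\beta$ be the intersection of the
active components, or $S$ if there are none. The module $I_\beta/I$
embeds in the direct sum of the $S/C$ with $C$ inactive, so
$-\beta\notin\qdeg(I_\beta/I)$. By Lemma~\ref{l:vanish},
\begin{equation}\label{e:active}
 \HH_i(\beta;S/I)\cong\HH_i(\beta;S/I_\beta)\qquad\text{for all }i.
\end{equation}
A product of radicals of active components kills $S/I_\beta$. Under
(4) these radicals are toral, and Lemma~\ref{l:higher} gives~(3).
\end{proof}

\section{Regularity}\label{s:reg}

By \eqref{e:active} and Lemma~\ref{l:higher}, the implication
(c)$\Rightarrow$(a) reduces to a single toral prime, where it is
Hotta's theorem \cite{Hot}. We include a proof from (F2). It uses the
description of localized Euler--Koszul homology as a direct image from
a torus; compare \cite{SW09}.

A toral prime $\qq=\qq_c$ with $J(\qq)=J$ is standard graded exactly
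when $a_j\mapsto1$, for $j\in J$, extends to a homomorphism $\ZZ
A_J\to\ZZ$. This condition passes to subsets of $J$, and hence to all
graded primes containing~$\qq$.

\begin{prop}\label{p:reg}
If $\qq$ is a standard graded toral prime, then $M(\qq,\beta)$ is
regular holonomic for every~$\beta$.
\end{prop}
\begin{proof}
Call a $D$-module \emph{ind-regular} if it is a sum of regular
holonomic submodules. Write $\qq=\qq_c$ and use induction on the size
of $J=J(\qq)$. By Lemma~\ref{l:vanish} we may assume $\beta\in\CC
A_J$. If $J$ is empty, the module is then $\CC[x]$.

Otherwise let $V=S/\qq$ and $V'=V[\partial_J^{-1}]=\CC[\ZZ A_J]$. Each
finitely generated graded submodule of $V'/V$ is killed by $\qq$ and
by a power of $\partial_J$. It is therefore killed by a product of
standard graded toral primes with smaller sets~$J$. By induction,
Lemma~\ref{l:higher}, and passage to the direct limit,
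$\HH_1(\beta;V'/V)$ is ind-regular. The middle term of the exact
sequence
\[
 \HH_1(\beta;V'/V)\to M(\qq,\beta)\to\HH_0(\beta;V')
\]
is noetherian, so it suffices to show that $\HH_0(\beta;V')$ is
ind-regular.

Choose coordinates on $\ZZ A_J$ in which $a_j=(1,a_j')$ for $j\in J$,
and write $\beta=(\beta_0,\beta')$ accordingly. Then
$V'=\CC[s^{\pm1},t^{\pm1}]$ for a tuple of variables $t$, and
$\partial_j$ acts as $c_jst^{a'_j}$ for $j\in J$. With
$f(x,t)=\sum_{j\in J}c_jx_jt^{a_j'}$, we have an isomorphism of
$D$-modules
\[
 D\otimes_SV'\cong
 \CC[x,s^{\pm1},t^{\pm1}]\cdot s^{-\beta_0}t^{-\beta'}e^{sf}.
\]
By~\eqref{e:b}, it identifies the span of the $b_i-\beta_i$ with the
span of $s\partial_s$ and the operators $t_i\partial_{t_i}$.

Let $\mathcal L$ be the cokernel of $s\partial_s$ on
$\CC[z,s^{\pm1}]\cdot s^{-\beta_0}e^{sz}$, a $D$-module on the
$z$-line. It is generated by the classes of $s^{k-\beta_0}e^{sz}$ for
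$k\in\ZZ$, and the $k$th class is killed by $z\partial_z+k-\beta_0$.
So $\mathcal L$ is ind-regular. The cokernel of $s\partial_s$ on
$D\otimes_SV'$ is the inverse image $f^*\mathcal L$ tensored with the
regular connection generated by $t^{-\beta'}$. Dividing further by the
images of the $t_i\partial_{t_i}$ gives $\HH_0(\beta;V')$, and this
last operation is the zeroth direct image under $(x,t)\mapsto x$. All
three operations commute with direct limits, so (F2) finishes the
proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
We have proved (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is
trivial. The final sentence of the theorem follows, because associated
primes of a standard graded ideal are standard graded.

For (b)$\Rightarrow$(c) we condense the argument of \cite{FC}. Assume
(b), and suppose that an active component $C$ has a radical $\pp$ that
is not standard graded. By (4), $\pp$ is toral. Take a prime
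filtration $(V_k)$ of $V=S/C$. The variables in $J(\pp)$ are
nonzerodivisors on $V$, so $\qdeg(V)$ contains $-\beta+\CC
A_{J(\pp)}$. This affine space lies in the quasidegree set of one
factor. The prime of that factor contains $\pp$ and has dimension at
least $\rank A_{J(\pp)}=\dim S/\pp$, so it equals~$\pp$.

Hence there is a largest $k$ such that $-\beta\in\qdeg(V_k/V_{k-1})$
and the prime $\qq$ of this factor is not standard graded. Consider
the exact sequence
\[
 \HH_1(\beta;V/V_k)\to\HH_0(\beta;V_k/V_{k-1})\to
 \HH_0(\beta;V/V_{k-1}).
\]
The left term is regular, since each later factor has zero or regular
homology. The right term is regular as a quotient of $M(I,\beta)$. So
the middle term is regular. It is $M(\qq,\gamma)$ for some
$\gamma\in\CC A_{J(\qq)}$. After rescaling the variables, its
restriction to $\CC^{J(\qq)}$ is the hypergeometric module of the
toric ideal of $A_{J(\qq)}$, which is irregular by (F3). This
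contradicts (F2).
\end{proof}

\section{Direct sums and holonomic rank}\label{s:rank}

This section proves Theorem~\ref{t:rank}. In view of \eqref{e:fiber},
the task is to find the generic rank of $\Phi(V)$ for a toral module
$V$, and the points where $\Phi(V)$ is not free. For toric modules the
answers are in \cite{Ado,MMW}. We regard $\beta\in\CC^d$ as the
maximal ideal $\langle b-\beta\rangle$ of~$R$.

\begin{lemma}\label{l:support}
If $V$ is toral, then $\Phi(V)$ is finitely generated over $R$, and
$\beta\in\CC^d$ lies in its support exactly when $-\beta\in\qdeg(V)$.
Its rank over $R$ is
$\sum_\qq\operatorname{length}(V_\qq)\vol(A_{J(\qq)})$, summed over
the minimal primes of $V$ of dimension~$d$.
\end{lemma}
\begin{proof}
Toral primes have dimension at most $d$, so a prime filtration reduces
all three claims to $V=S/\qq$. Finite generation is
Proposition~\ref{p:finite}. The support is given by Nakayama's lemma,
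\eqref{e:fiber}, Lemma~\ref{l:vanish}, and Proposition~\ref{p:poly}
with $N=1$. In particular the rank $r$ is zero if $\dim S/\qq<d$.

Suppose $\dim S/\qq=d$, and put $J=J(\qq)$. The proof of
Proposition~\ref{p:finite} shows that the order filtration of
$\Phi(V)$ is a good filtration over~$R$. So its $k$th step has
dimension $rk^d/d!+O(k^{d-1})$ over~$K$. This dimension is the number
of points $Au$ with $u\in\NN^J$ and $|u|\le k$. That number is the
Hilbert function of the projective toric variety of
$\{0\}\cup\{a_j:j\in J\}$, whose degree is $\vol(A_J)$
\cite[Theorem~4.16]{Stu}.
\end{proof}

To locate the nonfree points we compute one Ext module in two ways.
This takes the place of the holonomic duality in
\cite[Section~6]{MMW}. We need a standard change of rings.

\begin{lemma}\label{l:skew}
Let $\sigma$ be an automorphism of a noetherian ring $T$, and let
$T'=\bigoplus_{k\ge0}Ty^k$ be the skew polynomial ring with
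$ry=y\sigma(r)$ for $r\in T$. Let $L$ be a left $T'$-module that is
finitely generated over $T$, and let $L^\sigma$ be $L$ with $r\in T$
acting as $\sigma(r)$. Then
$\Ext^{i+1}_{T'}(L,T')\cong\Ext^i_T(L^\sigma,T)$ as right $T$-modules.
\end{lemma}
\begin{proof}
The map $u\otimes m\mapsto uy\otimes m-u\otimes ym$ gives an exact
sequence
\[
 0\to T'\otimes_TL^\sigma\to T'\otimes_TL\to L\to0.
\]
On $\Ext^i_{T'}(-,T')$ it induces a map
\[
 \bigoplus_{k\ge0}\Ext^i_T(L,Ty^k)\to
 \bigoplus_{k\ge0}\Ext^i_T(L^\sigma,Ty^k).
\]
The term $uy\otimes m$ contributes left multiplication by $y$, which
takes summand $k$ isomorphically onto summand $k+1$. The term
$u\otimes ym$ preserves~$k$. So the induced map is injective for all
$i$, and its cokernel is isomorphic to the summand $k=0$ of the
target. The long exact sequence gives the result.
\end{proof}

\begin{prop}\label{p:dual}
If $V$ is toral, then $\beta\in\CC^d$ lies in the support of
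$\Ext^i_R(\Phi(V),R)$ exactly when
$-\beta\in\qdeg(H^{d-i}_\mm(V))$.
\end{prop}
\begin{proof}
Let $U$ be the $K$-algebra obtained from $R$ by adjoining commuting
variables $y_1,\dots,y_n$ with $b_iy_j=y_j(b_i+a_{ij})$. The field $K$
is central in~$U$. By~\eqref{e:b}, $\Phi(V)=K\otimes_\CC V$ is a
$U$-module on which $y_j$ acts as $1\otimes\partial_j$. Put
$\varepsilon=a_1+\dots+a_n$. Applying Lemma~\ref{l:skew} once for each
$y_j$ identifies
\[
 G=\Ext_U^{n+i}(\Phi(V),U)
\]
with $\Ext^i_R(\Phi(V)^\sigma,R)$, where $\sigma(b)=b+\varepsilon$. We
must therefore decide when $\beta+\varepsilon$ lies in the support
of~$G$.

The elements $\delta_k=\sum_ja_{kj}x_jy_j-b_k$ commute, and $\delta$
acts on $K\otimes V_\alpha$ as~$\alpha$. The algebra $U$ is free over
$K[\delta_1,\dots,\delta_d]$ on either side, with basis the monomials
in~$y$. If $F$ is free over $S$ on one generator of degree $\alpha$,
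then $\Phi(F)=U/U(\delta-\alpha)$. The Koszul resolution shows that
$\Ext_U^\bullet(\Phi(F),U)$ is concentrated in cohomological degree
$d$, where it is
\[
 U/(\delta-\alpha)U=K\otimes_\CC\Hom_S(F,S).
\]
Here $y_j$ acts on the right as $\partial_j$, and $\delta$ acts on the
right as $-\gamma$ in degree~$\gamma$. This identification is natural
in~$F$. Indeed, a map from generator degree $\alpha$ to generator
degree $\alpha'$ is given by some $p\in S_{\alpha-\alpha'}$, and the
identity $(\delta-\alpha)p(y)=p(y)(\delta-\alpha')$ shows that right
multiplication by $p(y)$ lifts it to the Koszul resolutions.

A finite graded free resolution of $V$ now gives
\[
 G\cong K\otimes_\CC W,\qquad W=\Ext_S^{n-d+i}(V,S),
\]
with $b_k$ acting on $K\otimes W_\gamma$ as
$\sum_ja_{kj}x_jy_j+\gamma_k$. By~\eqref{e:b}, this is $\Phi(W)$
twisted by the automorphism $(x,b)\mapsto(-x,-b)$ of~$R$. The module
$W$ is toral, since the annihilator of $V$ kills it. By
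Lemma~\ref{l:support}, $\beta+\varepsilon$ is in the support of $G$
exactly when $\beta+\varepsilon\in\qdeg(W)$. Finally, graded local
duality \cite{GW} says that $H_\mm^{d-i}(V)_\alpha$ is dual to
$W_{\varepsilon-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
For (1), apply Euler--Koszul homology to
\[
 0\to S/I\to\bigoplus_CS/C\to P_I\to0.
\]
Lemma~\ref{l:vanish} removes $P_I$ and the Andean summands.

For (2), the rank is infinite if $-\beta\in\ZA(I)$, by
Proposition~\ref{p:andean}. Suppose $-\beta\notin\ZA(I)$, and let
$V=S/\Itor$. The module $\Itor/I$ embeds in the direct sum of the
$S/C$ with $C$ Andean, so $M(I,\beta)\cong\HH_0(\beta;V)$ by
Lemma~\ref{l:vanish}. By~\eqref{e:fiber}, its rank is at least the
rank $r$ of $\Phi(V)$ over $R$, with equality exactly when $\Phi(V)$
is locally free at~$\beta$.

Since $R$ is regular of dimension $d$, local freeness means that
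$\beta$ avoids the supports of $\Ext^i_R(\Phi(V),R)$ for $1\le i\le
d$. Proposition~\ref{p:dual} turns this into the stated condition.
These Ext modules are torsion and $\ZA(I)\ne\CC^d$, so some
$\beta\in\CC^d$ satisfies the condition. Thus $r$ is the minimal rank.

Lemma~\ref{l:support} computes $r$ from the lengths of the $V_\qq$.
Every Andean associated prime $\pp$ of $I$ has $\rank A_{J(\pp)}<d$,
because $\CC A_{J(\pp)}\subseteq\ZA(I)$. So $\pp$ lies in no toral
prime $\qq$ of dimension $d$, and $V_\qq=(S/I)_\qq$ for all
such~$\qq$.
\end{proof}

\end{document}
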